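\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\dg}{\mathfrak D}
\newcommand{\f}{\varphi}
\newcommand{\z}{\zeta}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Fi}{\F_{\rm int}}
\newcommand{\Fd}{\F_{\rm dom}}
\newcommand{\Fe}{\F_{\rm end}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Differentiability of functions of contractions]
{Necessary and sufficient conditions for the differentiability
of functions of contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
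For every $n$ we describe the functions $\f$ in the disk algebra such that
$t\mapsto\f((1-t)T+tR)$ has $n$ derivatives in the operator norm for all
contractions $T$ and $R$. On the open interval $(0,1)$ only $n/2$ derivatives
of $\f$ are needed. For $n\ge2$ the criterion is that $\f$ belong to the little
H\"older--Zygmund class $\lambda_{n/2}$, and for $n=1$ it is that
$|\f'|^2dA$ be a vanishing Carleson measure. On $[0,1]$ the criterion is that
the $n$th divided difference of $\f$ belong to a Haagerup tensor power of the
disk algebra. Both classes are strictly larger than the Besov class
$(B^n_{\infty1})_+$ of Peller's theorem.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\f$ belong to the disk algebra $C_A$, let $T$ and $R$ be contractions on
Hilbert space, and put $T_t=(1-t)T+tR$. The operators $\f(T_t)$ are well
defined by von Neumann's inequality. Our aim is to find all $\f$ for which the
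map
\begin{equation}\label{path}
t\mapsto\f(T_t),\qquad 0\le t\le1,
\end{equation}
has $n$ derivatives in the operator norm for every choice of $T$ and $R$.

Questions of this kind were first studied for self-adjoint and unitary
operators, by Daletskii and Krein and by Birman and Solomyak; see the survey
\cite{AP2}. In that setting Peller proved that the Besov class
$B^1_{\infty1}$ is sufficient for one derivative while $C^1$ is not
\cite{Pe1}, and that $B^n_{\infty1}$ is sufficient for $n$ derivatives
\cite{Pe2}. For $n=1$ a less restrictive condition was found by Arazy, Barton
and Friedman \cite{ABF}. Aleksandrov \cite{A} refined it as a condition for
operator Lipschitz estimates. For general $n$, Nikitopoulos \cite{N1,N2} gave
sufficient conditions in terms of projective tensor products.

The map \eqref{path} is the subject of Peller's paper \cite{Pe3}. Its main
theorem says that \eqref{path} has $n$ derivatives in the norm if
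$\f\in(B^n_{\infty1})_+$, and expresses them as multiple operator integrals
with respect to semi-spectral measures. Later Aleksandrov and Peller
\cite{AP1} showed that \eqref{path} inherits the H\"older--Zygmund smoothness
of $\f$, with the same order. Malamud, Neidhardt and Peller \cite{MNP} proved
that \eqref{path} is differentiable in the strong operator topology if $\f$ is
operator Lipschitz. Each of these results asks for as much smoothness of $\f$
as it gives for the operator function.

We show that inside the interval half of this smoothness is enough, and we
find the exact condition. The map \eqref{path} has $n$ derivatives on $(0,1)$
for all $T$ and $R$ if and only if
\begin{equation}\label{crit}
\begin{aligned}
&|\f'|^2\,dA\ \text{ is a vanishing Carleson measure}
&&\text{for } n=1,\\
&|\f^{(n)}(z)|=o\big((1-|z|)^{-n/2}\big)\ \text{ as }|z|\to1
&&\text{for } n\ge2
\end{aligned}
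\end{equation}
(Theorem \ref{open}). In particular, the hypothesis of Peller's theorem gives
$2n$ derivatives on $(0,1)$. The condition $\f'\in C_A$, which does not make
$\f$ operator Lipschitz, gives two. The gain comes from the identity
\begin{equation}\label{conv}
T_t^*T_t+t(1-t)(R-T)^*(R-T)=(1-t)T^*T+tR^*R,
\end{equation}
which shows that for $0<t<1$ the perturbation is dominated by the defect
operator of $T_t$.

At the endpoints there is no such gain. We prove that \eqref{path} has $n$
derivatives on $[0,1]$ for all $T$ and $R$ if and only if the $n$th divided
difference of $\f$ lies in the Haagerup tensor product
$C_A\otimes_h\dots\otimes_hC_A$ (Theorem \ref{closed}). We deduce an explicit
sufficient condition, which extends that of \cite{ABF} to all $n$ and covers
$(B^n_{\infty1})_+$. Unlike \eqref{crit}, the criterion for $[0,1]$ is not
stated in terms of a classical function space, and we do not obtain such a
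description. Already for $n=1$ this is tied to the old problem of describing
operator Lipschitz functions. We do disprove two natural guesses: the
condition of Arazy--Barton--Friedman type is not necessary for any $n$, and
the problem of order $n\ge2$ for $\f$ is not equivalent to the problem of
order one for $\f^{(n-1)}$.

Section 2 contains background material. In \S\,3 we reduce the problem to
estimates for functions analytic across the circle. These estimates are proved
in \S\,4 for $n\ge2$ and in \S\,5 for $n=1$. The open and the closed interval
are treated in \S\,6 and \S\,7, and the counterexamples are given in \S\,8.

\section{\bf Preliminaries}

Throughout, $m$ and $A$ are normalized Lebesgue measures on the circle $\T$
and the disk $\D$, and $A^2$ is the Bergman space. We write
$\f_r(z)=\f(rz)$ and denote by $\cO$ the set of functions analytic in a
neighbourhood of $\overline\D$. The letters $c$ and $C$ stand for positive
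constants that depend only on $n$. Derivatives of operator functions are taken
in the operator norm, and are one-sided at the endpoints.

\medskip

{\bf 2.1. Function spaces.} For an arc $I\subset\T$ let
$S(I)=\{r\z:\z\in I,\ 1-m(I)\le r<1\}$. Let $\nu$ be a positive measure on
$\D$. By Carleson's theorem \cite{G}, the squared norm of the embedding
$H^2\subset L^2(\nu)$ is comparable to $\sup_I\nu(S(I))/m(I)$. The embedding
is compact if and only if $\nu$ is finite and this ratio tends to zero as
$m(I)\to0$, see \cite{Po}. Such a $\nu$ is called a \emph{vanishing Carleson
measure}. Put
$$
[\f]_1=\sup_{\|f\|_{H^2}\le1}\|\f'f\|_{A^2},\qquad
[\f]_n=\sup_{z\in\D}(1-|z|^2)^{n/2}|\f^{(n)}(z)|,\quad n\ge2.
$$
Let $X_n$ be the class of $\f\in C_A$ that satisfy \eqref{crit}. For $n\ge2$
this is the analytic little H\"older--Zygmund class $\lambda_{n/2}$. Recall
also that $\f\in(B^n_{\infty1})_+$ if and only if
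$\int_0^1\max_{|z|=r}|\f^{(n+1)}(z)|\,dr<\infty$.

\begin{lem}\label{dil}
Let $\f\in C_A$. Then $\f\in X_n$ if and only if $[\f_r-\f_\rho]_n\to0$ as
$r,\rho\to1$. In this case $[\f-\f_r]_n\to0$.
\end{lem}

\Pf The seminorm is lower semicontinuous under locally uniform convergence, so
the Cauchy condition is equivalent to $[\f-\f_r]_n\to0$. This implies
$\f\in X_n$, since $X_n$ contains $\cO$ and is closed with respect to the
seminorm. Conversely, let $\f\in X_n$. Then $[\f(\lambda\,\cdot)-\f]_n\to0$
as $\lambda\to1$, $\lambda\in\T$. For $n\ge2$ this holds because
$(1-|z|^2)^{n/2}\f^{(n)}(z)$ is uniformly continuous. For $n=1$ it holds
because multiplication by $\f'$ is compact from $H^2$ to $A^2$ and rotations
are strongly continuous unitary groups on both spaces. Finally, $\f_r$ is the
Poisson average of the functions $\f(\lambda\,\cdot)$. \bl

\medskip

{\bf 2.2. Semi-spectral measures.} A contraction $T$ has a unitary dilation
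$U$, see \cite{SNF}. The compression $\E$ of the spectral measure of $U$ is
the semi-spectral measure of $T$. Put $\mu_x=(\E(\cdot)x,x)$. Since $f(T)$ is
the compression of $f(U)$,
\begin{equation}\label{ssm}
\|f(T)x\|^2\le\int_\T|f|^2d\mu_x,\qquad
\|f(T)^*x\|^2\le\int_\T|f|^2d\mu_x,\qquad f\in C_A.
\end{equation}
If $\|T\|<1$ and $\|x\|=1$, then $\mu_x$ has the strictly positive
real-analytic density $p_x(\z)=2\re((I-\bar\z T)^{-1}x,x)-1$.

\medskip

{\bf 2.3. Divided differences.} The $n$th divided difference of a function
$\f$ analytic in $\D$ is
$$
(\dg^n\f)(z_0,\dots,z_n)=\sum_{j_0,\dots,j_n\ge0}
\hat\f(j_0+\dots+j_n+n)\,z_0^{j_0}\cdots z_n^{j_n}.
$$
We write $\dg=\dg^1$. Put $\f^\sharp=(z\f)^{(n+1)}=z\f^{(n+1)}+(n+1)\f^{(n)}$.
Expanding in power series and using
$\int_\D|w|^{2k}(1-|w|^2)^ndA=k!\,n!/(k+n+1)!$, we obtain
\begin{equation}\label{area}
n!\,(\dg^n\f)(z_0,\dots,z_n)=\lim_{\rho\to1}\int_{|w|<\rho}
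\frac{\f^\sharp(w)(1-|w|^2)^n}{\prod_{j}(1-\bar wz_j)}\,dA(w),\qquad z_j\in\D.
\end{equation}
For $n=1$, area integrals of this type are used in \cite{ABF}.

For $\psi\in\cO$, a contraction $T$ and a bounded operator $K$, put
\begin{align*}
Q_n(\psi;T,K)&=\frac{d^n}{dt^n}\psi(T+tK)\Big|_{t=0}\\
&=n!\sum_{j_0,\dots,j_n\ge0}\hat\psi(j_0+\dots+j_n+n)\,
T^{j_0}KT^{j_1}\cdots KT^{j_n}.
\end{align*}
In the notation of \cite{Pe3}, this is
$n!\int\!\cdots\!\int\dg^n\psi\;d\E\,K\,d\E\cdots K\,d\E$. If $\|T\|<1$ and
$G_w=(I-\bar wT)^{-1}$, the computation that gave \eqref{area} also gives
\begin{equation}\label{areaop}
Q_n(\psi;T,K)=\int_\D\psi^\sharp(w)(1-|w|^2)^n\,G_w(KG_w)^n\,dA(w).
\end{equation}

\medskip

{\bf 2.4. Haagerup tensor products.} Let $\Phi$ be a finite sum of functions
$f_0(z_0)\cdots f_n(z_n)$ with $f_j\in C_A$. Its Haagerup norm is
$$
\|\Phi\|_h=\inf\|M_0\|_\infty\cdots\|M_n\|_\infty .
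$$
The infimum is over all factorizations $\Phi=M_0(z_0)\cdots M_n(z_n)$ into
finite matrices over $C_A$, where $M_0$ is a row and $M_n$ is a column. This
norm lies between the uniform norm and the projective norm. We denote the
completion by $\V_n=C_A\otimes_h\dots\otimes_hC_A$ ($n+1$ factors).

The maps $\Phi\mapsto\Phi(r\,\cdot)$ extend to contractions of $\V_n$ that
tend strongly to the identity as $r\to1$. Each $\Phi(r\,\cdot)$ is the sum in
$\V_n$ of its Taylor series. Hence $\V_n$ is a space of analytic functions on
$\D^{n+1}$.

For contractions $T_j$ and bounded operators $L_j$, define
$\Phi[T_0,L_1,T_1,\dots,L_n,T_n]$ by linearity, sending
$f_0\otimes\dots\otimes f_n$ to $f_0(T_0)L_1f_1(T_1)\cdots L_nf_n(T_n)$. Then
\begin{equation}\label{haag}
\|\Phi\|_h=\sup\big\{\|\Phi[T_0,L_1,T_1,\dots,L_n,T_n]\|:\
\|T_j\|\le1,\ \|L_j\|\le1\big\}.
\end{equation}
The inequality $\ge$ is von Neumann's inequality for matrix functions. The
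inequality $\le$ follows from the theorem of Christensen--Sinclair and
Paulsen--Smith \cite{CS,PS}: a functional of norm at most one on $\V_n$ has
the form $\Phi\mapsto(\Phi[U_0,L_1,\dots,L_n,U_n]x,y)$ with unitary $U_j$,
contractive $L_j$ and $\|x\|,\|y\|\le1$. By continuity, \eqref{haag} holds on
all of $\V_n$.

\section{\bf Reduction to functions analytic across the circle}

We use three families of pairs of operators:
\begin{align*}
\Fi&=\{(T,K):\ \|T+K\|\le1,\ \|T-K\|\le1\},\\
\Fd&=\{(T,K):\ T^*T+K^*K\le I,\ TT^*+KK^*\le I\},\\
\Fe&=\{(T,K):\ \|T\|\le1,\ \|T+K\|\le1\}.
\end{align*}
By \eqref{conv} and the same identity for the adjoints,
\begin{equation}\label{dom}
\big(T_t,\sqrt{t(1-t)}\,(R-T)\big)\in\Fd
\end{equation}
for all contractions $T$ and $R$. Taking $t=1/2$, we see that $\Fi\subset\Fd$.
For $(T,K)\in\Fd$ we have $\|KT^kx\|^2\le\|T^kx\|^2-\|T^{k+1}x\|^2$, and
similarly for the adjoints. Hence
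\begin{equation}\label{sq}
\sum_{k\ge0}\|KT^kx\|^2\le\|x\|^2,\qquad
\sum_{k\ge0}\|K^*T^{*k}y\|^2\le\|y\|^2.
\end{equation}

For $\psi\in\cO$ and any of these families $\F$, put
$$
\|\psi\|_{n,\F}=\sup_{(T,K)\in\F}\|Q_n(\psi;T,K)\|.
$$
Each family is invariant under $(T,K)\mapsto(rT,rK)$, $0<r<1$. So the supremum
may be taken over pairs with $\|T\|<1$.

The proof of the next lemma uses direct sums. This is a standard way to obtain
uniformity in operator differentiability, cf. \cite{KS,AP2}.

\begin{lem}\label{unif}
Let $\F$ be $\Fi$ or $\Fe$, and let $\f\in C_A$. Suppose that for every
$(T,K)\in\F$ the map $t\mapsto\f(T+tK)$, $0\le t\le1$, has an $n$th derivative
at $0$. Then $\|\f_r-\f_\rho\|_{n,\F}\to0$ as $r,\rho\to1$.
\end{lem}

\Pf For $0<s\le1/n$ put
$$
\Delta_s(\f;T,K)=s^{-n}\sum_{k=0}^n(-1)^{n-k}\binom nk\f(T+ksK).
$$
By Taylor's formula with Peano's remainder, $\Delta_s(\f;T,K)$ converges in
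norm as $s\to0$ for every pair in $\F$. Let
$$
\varepsilon(s)=\sup\big\{\|\Delta_{s'}(\f;T,K)-\Delta_{s''}(\f;T,K)\|:\
(T,K)\in\F,\ 0<s',s''\le s\big\}.
$$
Then $\varepsilon(s)\to0$ as $s\to0$. Otherwise there would be pairs
$(T_j,K_j)$ and numbers $s_j',s_j''\to0$ for which these norms stay away from
zero, and convergence would fail for the pair
$(\bigoplus T_j,\bigoplus K_j)\in\F$.

Now $\Delta_s(\f_r;T,K)=\Delta_s(\f;rT,rK)$. Taking $s'=s$ and letting
$s''\to0$, we get $\|\Delta_s(\f_r;T,K)-Q_n(\f_r;T,K)\|\le\varepsilon(s)$ for
all $r<1$. By von Neumann's inequality,
$$
\|\f_r-\f_\rho\|_{n,\F}\le2\varepsilon(s)+2^ns^{-n}\|\f_r-\f_\rho\|_\infty .
$$
It remains to let $r,\rho\to1$ and then $s\to0$. \bl

\medskip

In the other direction we use an elementary fact. For a Banach space valued
$C^n$ function on a compact interval, the intermediate derivatives are bounded
in terms of the function and its $n$th derivative. Since
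$\f_r(T_t)\to\f(T_t)$ uniformly in $t$, we obtain the following lemma.

\begin{lem}\label{lim}
Let $\f\in C_A$. If $Q_n(\f_r;T_t,R-T)$ converges as $r\to1$ uniformly for $t$
in a compact interval $J\subset[0,1]$, then \eqref{path} is of class $C^n$ on
$J$ and its $n$th derivative is the limit.
\end{lem}

\section{\bf Estimates of higher derivatives}

\begin{thm}\label{high}
Let $n\ge2$ and $\psi\in\cO$. Then
$$
[\psi]_n\le\|\psi\|_{n,\Fi}\le\|\psi\|_{n,\Fd}\le C[\psi]_n .
$$
\end{thm}

Let $T$ be a contraction on $\mathcal H$ with unitary dilation $U$, and let
$G_w=(I-\bar wT)^{-1}$. For $w\in\D$ and $\xi\in\mathcal H$ put
$$
N_w(\xi)=\Big(\int_\T\frac{d\mu_\xi(\z)}{|1-\bar w\z|}\Big)^{1/2}
=\|(I-wU^*)^{-1/2}\xi\|=\|(I-\bar wU)^{-1/2}\xi\|.
$$
The spectral theorem for $U$ gives
\begin{equation}\label{N}
|(G_w\xi,\eta)|\le N_w(\xi)N_w(\eta),\qquad
N_w(\xi)^2\le\frac{\|\xi\|^2}{1-|w|}.
\end{equation}

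\begin{lem}\label{carl}
If $u\in H^2(\mathcal H)$, then
$$
\int_\D\big(N_w(u(w))^2+N_w(u(\bar w))^2\big)\,dA(w)\le C\|u\|^2_{H^2}.
$$
\end{lem}

\Pf Write $u(w)=\sum u_kw^k$ and put $\tilde u(w)=\sum\|u_k\|w^k$. The Taylor
coefficients of $(1-w)^{-1/2}$ are positive. So the norms of the Taylor
coefficients of $(I-wU^*)^{-1/2}u(w)$ do not exceed the coefficients of
$(1-w)^{-1/2}\tilde u(w)$. Therefore
$$
\int_\D N_w(u(w))^2dA(w)\le\int_\D\frac{|\tilde u(w)|^2}{|1-w|}\,dA(w)
\le C\|u\|_{H^2}^2 .
$$
The last step is Carleson's theorem: the measure $|1-w|^{-1}dA$ of any disk of
radius $\delta$ is at most $2\delta$. For the second term, replace $w$ by
$\bar w$ and $U^*$ by $U$. \bl

\begin{lem}\label{step}
If $(T,K)\in\Fd$, then $N_w(KG_w\xi)^2\le2(1-|w|)^{-1}N_w(\xi)^2$.
\end{lem}

\Pf Put $\eta=G_w\xi$, so that $\bar wT\eta=\eta-\xi$. Then
$$
\|K\eta\|^2\le\|\eta\|^2-\|\bar wT\eta\|^2=2\re(\eta,\xi)-\|\xi\|^2
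\le2N_w(\xi)^2
$$
by the first inequality in \eqref{N}. Now apply the second one to $K\eta$. \bl

\medskip

{\bf Proof of Theorem \ref{high}.} For the lower estimate take the scalars
$T=re^{i\theta}$ and $K=ie^{i\theta}\sqrt{1-r^2}$. Then $|T\pm K|=1$ and
$|Q_n(\psi;T,K)|=(1-r^2)^{n/2}|\psi^{(n)}(re^{i\theta})|$.

For the upper estimate let $(T,K)\in\Fd$, $\|T\|<1$, and $\|x\|=\|y\|=1$. By
\eqref{sq}, the functions
$$
u(w)=K(I-wT)^{-1}x,\qquad v(w)=K^*(I-wT^*)^{-1}y
$$
lie in the unit ball of $H^2(\mathcal H)$. We have
$$
\big(G_w(KG_w)^nx,y\big)=\big(G_w(KG_w)^{n-2}u(\bar w),v(w)\big).
$$
Using \eqref{N} and then Lemma \ref{step} $n-2$ times, we get
$$
(1-|w|)^{n/2-1}\big|\big(G_w(KG_w)^nx,y\big)\big|
\le2^{n/2-1}N_w(u(\bar w))\,N_w(v(w)).
$$
By Lemma \ref{carl}, the integral of the right-hand side over $\D$ is at most
$C$. Cauchy's estimate gives $|\psi^\sharp(w)|\le C[\psi]_n(1-|w|)^{-n/2-1}$.
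Hence $|(Q_n(\psi;T,K)x,y)|\le C[\psi]_n$ by \eqref{areaop}. \bl

\section{\bf Estimates of the first derivative}

For $n=1$ the argument of \S\,4 does not apply, and scalars no longer give the
right lower estimate.

\begin{thm}\label{first}
Let $\psi\in\cO$. Then
$$
c[\psi]_1\le\|\psi\|_{1,\Fi}\le\|\psi\|_{1,\Fd}\le C[\psi]_1 .
$$
\end{thm}

For $\Phi\in H^2(\T^2)$ put $\Phi^\Delta(w)=\Phi(w,w)$. The $k$th Taylor
coefficient of $\Phi^\Delta$ is a sum of $k+1$ coefficients of $\Phi$, and
$\|w^k\|^2_{A^2}=1/(k+1)$. Hence
\begin{equation}\label{diag}
\|\Phi^\Delta\|_{A^2}\le\|\Phi\|_2,\qquad
(\dg\psi,\Phi)_{L^2(\T^2)}=(\psi',\Phi^\Delta)_{A^2}.
\end{equation}

The next lemma rests on the accretivity of a Toeplitz operator, as in the
Helson--Szeg\H o theorem (see \cite{G}).

\begin{lem}\label{hs}
Let $u\in\cO$ have no zeros in $\overline\D$, and let $|\arg u|\le\pi/6$
there. Then $\|(u\otimes u)\,\dg\psi\|_2\le4\|\psi'u^2\|_{A^2}$.
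\end{lem}

\Pf Let $W$ be the Toeplitz operator on $H^2$ with symbol $\bar u/u$. Then
$\re W\ge\frac12I$, so $W$ is invertible and $\|W^{-1}\|\le2$. Put
$v=u\otimes u$. The operator $W\otimes W$ is the compression to $H^2(\T^2)$ of
multiplication by $\bar v/v$, and its inverse has norm at most $4$. Taking
suprema over the unit ball of $H^2(\T^2)$ and using \eqref{diag}, we obtain
$$
\tfrac14\|v\,\dg\psi\|_2\le\sup_\Phi|(\bar v\,\dg\psi,\Phi)|
=\sup_\Phi|(\psi',u^2\Phi^\Delta)_{A^2}|\le\|\psi'u^2\|_{A^2}.
\quad\blacksquare
$$

{\bf Proof of the upper estimate in Theorem \ref{first}.} Let $(T,K)\in\Fd$,
$\|T\|<1$, and $\|x\|=\|y\|=1$. For $\Phi$ analytic near the closed bidisk put
$$
B(\Phi)=\sum_{j,k\ge0}\hat\Phi(j,k)\,(T^jKT^kx,y).
$$
Thus $(Q_1(\psi;T,K)x,y)=B(\dg\psi)$. Write $\Phi(\z,\tau)=\sum_kf_k(\z)\tau^k$.
Then $B(\Phi)=\sum_k(KT^kx,f_k(T)^*y)$, so \eqref{sq} and \eqref{ssm} give the
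first of the inequalities
\begin{equation}\label{two}
|B(\Phi)|\le\big\|p_y(\z)^{1/2}\,\Phi(\z,\tau)\big\|_2,\qquad
|B(\Phi)|\le\big\|p_x(\tau)^{1/2}\,\Phi(\z,\tau)\big\|_2 .
\end{equation}
The second is proved in the same way, by expanding in powers of $\z$.

We combine these by means of an analytic partition of unity, a familiar device
in the interpolation of Hardy spaces (see \cite{Ki}). The function
$g=(p_x+p_y)^{3/4}$ is positive and real-analytic on $\T$. So there is
$H\in\cO$ with $\re H=g$ on $\T$ and $H(0)>0$, and $\re H>0$ on
$\overline\D$. Put $u=H^{1/3}$ and $\alpha=u^2$. Then $|\arg u|\le\pi/6$, and
$|\alpha|^2\ge p_x+p_y$ on $\T$. By M. Riesz's theorem in $L^{4/3}$,
$$
\|\alpha\|_2^2=\int_\T|H|^{4/3}dm\le C\int_\T g^{4/3}dm=2C.
$$
Since $|\arg\alpha|\le\pi/3$, on the closed bidisk we have
$$
|\alpha(\z)+\alpha(\tau)|\ge\tfrac12\big(|\alpha(\z)|+|\alpha(\tau)|\big)
\ge|u(\z)u(\tau)|>0.
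$$
Write
$$
\Phi=\frac{\alpha(\tau)}{\alpha(\z)+\alpha(\tau)}\,\Phi
+\frac{\alpha(\z)}{\alpha(\z)+\alpha(\tau)}\,\Phi .
$$
Apply the first inequality in \eqref{two} to the first term and the second
inequality to the second term. This gives
$$
|B(\Phi)|\le2\Big\|\frac{\alpha(\z)\alpha(\tau)}{\alpha(\z)+\alpha(\tau)}\,
\Phi\Big\|_2\le2\|(u\otimes u)\Phi\|_2 .
$$
By Lemma \ref{hs},
$|B(\dg\psi)|\le8\|\psi'\alpha\|_{A^2}\le8[\psi]_1\|\alpha\|_2\le C[\psi]_1$.
\bl

\medskip

The lower estimate in Theorem \ref{first} follows at once from the next two
lemmas.

\begin{lem}\label{model}
$[\psi]_1\le C\|\psi\|_{1,\Fd}$.
\end{lem}

\Pf Put $M=\|\psi\|_{1,\Fd}$. Fix $\Gamma\in H^2(\T^2)$ with
$\Gamma(\z,\tau)=\Gamma(\tau,\z)$. For polynomials $p$ and $q$ put
$$
\beta(p,q)=(p\otimes q,\Gamma),\qquad
\gamma(p)^2=\sum_{j\ge0}|\beta(z^j,p)|^2,\qquad
\|p\|_\Gamma^2=\|p\|_2^2+\sum_{l\ge0}\gamma(z^lp)^2 .
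$$
By Bessel's inequality in $L^2(\T^2)$,
\begin{equation}\label{bes}
\|p\|_\Gamma^2\le\|p\|_2^2+\|p\|_\infty^2\|\Gamma\|_2^2 .
\end{equation}
Let $\cG$ be the completion of the polynomials in the Hilbert norm
$\|\cdot\|_\Gamma$. Since
\begin{equation}\label{def}
\|p\|_\Gamma^2-\|zp\|_\Gamma^2=\gamma(p)^2,
\end{equation}
multiplication by $z$ extends to a contraction $S$ on $\cG$. Let
$\overline\cG$ be the conjugate Hilbert space, and let $\overline S$ be the
operator $\bar p\mapsto\overline{Sp}$ on it. By the Cauchy--Schwarz inequality
and the symmetry of $\beta$,
$$
|\beta(p,q)|\le\|p\|_\Gamma\,\gamma(q),\qquad
|\beta(p,q)|\le\gamma(p)\,\|q\|_\Gamma .
$$
So the formula $(K_0q,\bar p)=\beta(p,q)$ defines an operator
$K_0:\cG\to\overline\cG$ with $\|K_0q\|\le\gamma(q)$ and
$\|K_0^*\bar p\|\le\gamma(p)$. On $\cG\oplus\overline\cG$ put
$$
T=\begin{pmatrix}S&0\\0&\overline S^{\,*}\end{pmatrix},\qquad
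K=\begin{pmatrix}0&0\\K_0&0\end{pmatrix}.
$$
By \eqref{def}, $(T,K)\in\Fd$. For a polynomial $u\ne0$,
$$
\big(Q_1(\psi;T,K)(u\oplus0),\,0\oplus\bar u\big)
=\sum_{j,k\ge0}\hat\psi(j+k+1)\,\beta(z^ju,z^ku)
=\big((u\otimes u)\dg\psi,\Gamma\big).
$$
The modulus of this number is at most $M\|u\|_\Gamma^2$.

We may assume that $\psi$ is not constant. Choose $\Gamma$ to be the positive
multiple of $(u\otimes u)\dg\psi$ with $\|\Gamma\|_2=\|u\|_2/\|u\|_\infty$.
Then \eqref{diag} and \eqref{bes} give
$$
\|\psi'u^2\|_{A^2}\le\|(u\otimes u)\dg\psi\|_2\le2M\|u\|_2\|u\|_\infty .
$$
By uniform approximation this holds for all $u\in C_A$. Given an arc $I$ with
centre $\z_0$, take $a=(1-m(I))\z_0$ and $u(z)=(1-|a|)/(1-\bar az)$. Then
$\|u\|_\infty=1$, $\|u\|_2^2\le m(I)$, and $|u|\ge c$ on $S(I)$. Thus
$\int_{S(I)}|\psi'|^2dA\le CM^2m(I)$, and Carleson's theorem completes the
proof. \bl

\begin{lem}\label{double}
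$\|\psi\|_{1,\Fd}\le2\|\psi\|_{1,\Fi}$.
\end{lem}

\Pf Let $(T,K)\in\Fd$. Put $D=(I-T^*T)^{1/2}$ and $D_*=(I-TT^*)^{1/2}$, so
that $D_*T=TD$. Then $\|K\eta\|\le\|D\eta\|$ and
$\|K^*T\xi\|\le\|D_*T\xi\|\le\|D\xi\|$. Consider
$$
\mathbf T=\begin{pmatrix}T&0\\0&T\end{pmatrix},\qquad
\mathbf K=\frac12\begin{pmatrix}0&K\\-TK^*T&0\end{pmatrix}.
$$
Let $h=\xi\oplus\eta$ and $d=\|D\xi\|^2+\|D\eta\|^2$. Then
$\|\mathbf Th\|^2=\|h\|^2-d$ and $\|\mathbf Kh\|^2\le d/4$. Moreover,
$$
2\re(\mathbf Kh,\mathbf Th)=\re\big[(K\eta,T\xi)-(TK^*T\xi,T\eta)\big]
=\re(K^*T\xi,D^2\eta),
$$
and the modulus of this is at most $\|D\xi\|\,\|D\eta\|\le d/2$. Hence
$\|\mathbf T\pm\mathbf K\|\le1$. The upper right entry of
$Q_1(\psi;\mathbf T,\mathbf K)$ is $\frac12Q_1(\psi;T,K)$. \bl

\section{\bf Differentiability on the open interval}

\begin{thm}\label{open}
Let $n\ge1$ and $\f\in C_A$. The following are equivalent:

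{\rm(i)} $\f$ satisfies \eqref{crit};

{\rm(ii)} for all contractions $T$ and $R$, the map \eqref{path} is of class
$C^n$ on $(0,1)$;

{\rm(iii)} for all contractions $T$ and $R$, the map \eqref{path} has an $n$th
derivative at $t=1/2$.

\noindent
In this case, if $\E_t$ is the semi-spectral measure of $T_t$, then for
$0<t<1$
\begin{equation}\label{form}
\frac{d^n}{dt^n}\f(T_t)=n!\lim_{r\to1}\int\!\cdots\!\int\dg^n\f_r\;
d\E_t\,(R-T)\,d\E_t\cdots(R-T)\,d\E_t
\end{equation}
in the operator norm, and
$$
\Big\|\frac{d^n}{dt^n}\f(T_t)\Big\|\le\frac{C\,[\f]_n}{(t(1-t))^{n/2}} .
$$
\end{thm}

\Pf The operator $Q_n(\psi;T,K)$ is homogeneous of degree $n$ in $K$. So
\eqref{dom} and Theorems \ref{high} and \ref{first} give
$$
\|Q_n(\psi;T_t,R-T)\|\le C(t(1-t))^{-n/2}[\psi]_n,\qquad\psi\in\cO.
$$
Suppose that (i) holds. Apply this with $\psi=\f_r-\f_\rho$. Lemmas \ref{dil}
and \ref{lim} then yield (ii) and \eqref{form}. The norm estimate follows by
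taking $\psi=\f_r$ and letting $r\to1$.

Clearly, (ii) implies (iii). Suppose that (iii) holds, and let $(T,K)\in\Fi$.
Applying (iii) to the contractions $T-K$ and $T+K$, we see that
$t\mapsto\f(T+tK)$ has an $n$th derivative at $0$. By Lemma \ref{unif},
$\|\f_r-\f_\rho\|_{n,\Fi}\to0$. By the lower estimates in Theorems \ref{high}
and \ref{first}, $[\f_r-\f_\rho]_n\to0$. Lemma \ref{dil} gives (i). \bl

\begin{cor}
{\rm(a)} If $\f\in(B^n_{\infty1})_+$, then \eqref{path} is of class $C^{2n}$
on $(0,1)$. The number $2n$ cannot be increased.

{\rm(b)} If $\f'\in C_A$, then \eqref{path} is of class $C^2$ on $(0,1)$.

{\rm(c)} If $\f\in C_A$ and $\int_0^1\max_{|z|=r}|\f'(z)|^2dr<\infty$, then
\eqref{path} is of class $C^1$ on $(0,1)$. This applies to all analytic
H\"older functions of order greater than $1/2$. The condition
$\f\in\lambda_{1/2}$ is not sufficient.
\end{cor}

\Pf In cases (a) and (b) we have $\f^{(n+1)}(z)=o((1-|z|)^{-1})$, with $n=1$
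in (b). By Cauchy's estimate, $\f\in X_{2n}$. The function $(1-z)^{n+1/4}$
belongs to $(B^n_{\infty1})_+$ but not to $X_{2n+1}$. In case (c),
$$
\int_{S(I)}|\f'|^2dA\le2m(I)\int_{1-m(I)}^1\max_{|z|=r}|\f'(z)|^2dr=o(m(I)).
$$
Finally, the lacunary series $\sum_{k\ge1}k^{-1/2}2^{-k/2}z^{2^k}$ belongs to
$\lambda_{1/2}$, but its derivative is not in $A^2$. \bl

\section{\bf Differentiability on the closed interval}

Put $Y_n=\{\f\in C_A:\ \dg^n\f\in\V_n\}$. This is a Banach space with the norm
$\|\f\|_\infty+\|\dg^n\f\|_h$. For $n=1$ the next theorem is the counterpart,
for differentiability, of the description of analytic operator Lipschitz
functions in \cite[\S\,3.9]{AP2}. Haagerup tensor products were brought into
the theory of multiple operator integrals in \cite{JTT}.

\begin{thm}\label{closed}
Let $n\ge1$ and $\f\in C_A$. The following are equivalent:

{\rm(i)} $\f\in Y_n$;

{\rm(ii)} for all contractions $T$ and $R$, the map \eqref{path} is of class
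$C^n$ on $[0,1]$;

{\rm(iii)} for all contractions $T$ and $R$, the map \eqref{path} has an $n$th
derivative at $t=0$.

\noindent
In this case \eqref{form} holds uniformly on $[0,1]$, and the $n$th derivative
has norm at most $n!\,\|\dg^n\f\|_h\|R-T\|^n$.
\end{thm}

\Pf Suppose that (i) holds. Then $\dg^n\f_r=r^n(\dg^n\f)(r\,\cdot)$ tends to
$\dg^n\f$ in $\V_n$. By \eqref{haag},
$$
\|Q_n(\psi;T_t,R-T)\|\le n!\,\|\dg^n\psi\|_h\|R-T\|^n,\qquad\psi\in\cO.
$$
So Lemma \ref{lim} gives (ii) and the last assertion. Clearly, (ii) implies
(iii).

To prove that (iii) implies (i), we first show that
\begin{equation}\label{low}
n!\,\|\dg^n\psi\|_h\le\|\psi\|_{n,\Fe},\qquad\psi\in\cO.
\end{equation}
Let $T_0,\dots,T_n$ and $L_1,\dots,L_n$ be arbitrary contractions as in
\eqref{haag}. Put $\mathbf T=T_0\oplus\dots\oplus T_n$. Let $\mathbf L$ be the
block matrix with $L_1,\dots,L_n$ just above the diagonal and zeros elsewhere.
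Then $(\mathbf T,\lambda\mathbf L-\mathbf T)\in\Fe$ for $\lambda\in\T$. The
operator $Q_n(\psi;\mathbf T,\lambda\mathbf L-\mathbf T)$ is a polynomial in
$\lambda$, and its coefficient at $\lambda^n$ is
$Q_n(\psi;\mathbf T,\mathbf L)$. By Cauchy's inequality, this coefficient has
norm at most $\|\psi\|_{n,\Fe}$. Its upper right entry is
$n!\,(\dg^n\psi)[T_0,L_1,\dots,L_n,T_n]$. So \eqref{low} follows from
\eqref{haag}.

If (iii) holds, then Lemma \ref{unif} and \eqref{low} show that $\dg^n\f_r$
converges in $\V_n$ as $r\to1$. The limit coincides with $\dg^n\f$ on
$\D^{n+1}$. \bl

\medskip

We now give an explicit sufficient condition. For $g$ analytic in $\D$ put
$$
\Pi_\rho(g)=\sup_{\z\in\T}\int_{\rho<|w|<1}|g(w)|\,
\frac{1-|w|^2}{|1-\bar w\z|^2}\,dA(w),\qquad0\le\rho<1.
$$
For $n=1$ the hypothesis of the next theorem is the vanishing form of the
condition of \cite{ABF}.

\begin{thm}\label{abf}
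If $\f\in C_A$ and $\Pi_\rho(\f^{(n+1)})\to0$ as $\rho\to1$, then $\f\in Y_n$.
\end{thm}

The Poisson kernel has mean one on each circle $|w|=r$, so
\begin{equation}\label{pois}
\Pi_\rho(g)\le2\int_\rho^1\max_{|w|=r}|g(w)|\,dr .
\end{equation}
Thus every function in $(B^n_{\infty1})_+$ satisfies the hypothesis, and
Theorems \ref{closed} and \ref{abf} contain the main theorem of \cite{Pe3}.

\medskip

{\bf Proof of Theorem \ref{abf}.} The mean value inequality on the disks
$|w-a|<(1-|a|)/2$ gives $\f^{(n+1)}(a)=O((1-|a|)^{-1})$. So $\f^{(n)}$ grows
at most logarithmically, and $\Pi_\rho(\f^{(n)})\to0$ by \eqref{pois}. Hence
$\Pi_\rho(\f^\sharp)\to0$.

Let $\Phi_\rho$ be the integral over $|w|<\rho$ in \eqref{area}. It is a
Bochner integral in $\V_n$. Take contractions $T_j$, $L_j$, unit vectors $x$,
$y$, and $\rho'>\rho$. For $0<j<n$ use the bound
$\|(I-\bar wT_j)^{-1}\|\le2/(1-|w|^2)$. We get
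\begin{multline*}
\big|\big((\Phi_{\rho'}-\Phi_\rho)[T_0,L_1,\dots,L_n,T_n]x,y\big)\big|\\
\le2^{n-1}\int_{|w|>\rho}|\f^\sharp(w)|(1-|w|^2)\,
\|(I-\bar wT_n)^{-1}x\|\,\|(I-wT_0^*)^{-1}y\|\,dA(w).
\end{multline*}
By the Cauchy--Schwarz inequality and \eqref{ssm}, this is at most
$2^{n-1}\Pi_\rho(\f^\sharp)$. By \eqref{haag}, $\Phi_\rho$ converges in
$\V_n$, and by \eqref{area} the limit is $n!\,\dg^n\f$. \bl

\section{\bf Counterexamples}

\begin{thm}\label{ex}
{\rm(a)} For every $n\ge1$ there is $\f\in Y_n$ with
$\Pi_0(\f^{(n+1)})=\infty$. In particular, $Y_n$ is strictly larger than
$(B^n_{\infty1})_+$.

{\rm(b)} If $\f\in Y_n$, then $\f^{(n-1)}\in Y_1$. For every $n\ge2$ the
converse is false.
\end{thm}

For $n=1$, part (a) should be compared with the results of \cite{A}. Put
$$
\delta_j=4^{-j^2},\qquad e_j(z)=\frac{\delta_j}{\delta_j+1-z},\qquad
\psi_N=\sum_{j=1}^{2N}(-1)^{j-1}\delta_j^{\,n}e_j .
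$$
Then $\|e_j\|_\infty\le1$, the functions $\psi_N$ and $\psi_N^{(n-1)}$ are
bounded uniformly in $N$, and
\begin{equation}\label{ee}
\dg^n\psi_N=\sum_{j=1}^{2N}(-1)^{j-1}e_j\otimes\dots\otimes e_j .
\end{equation}
We shall also use the identity
\begin{equation}\label{merge}
(\dg\f^{(n-1)})(z,w)=(n-1)!\sum_{p=1}^n
(\dg^n\f)(\underbrace{z,\dots,z}_p,\underbrace{w,\dots,w}_{n+1-p}),
\end{equation}
which is verified by comparing Taylor coefficients.

\begin{lem}\label{psi}
For all sufficiently large $N$,
\begin{gather*}
c\log^nN\le\|\dg^n\psi_N\|_h\le C\log^nN,\\
\|\dg\psi_N^{(n-1)}\|_h\le C\log N,\qquad
\Pi_0(\psi_N^{(n+1)})\ge cN .
\end{gather*}
\end{lem}

The logarithms come from the triangular truncation of matrices, cf. \cite{KP}.

\medskip

\Pf Let $\chi(l)=\sum_{j=1}^l(-1)^{j-1}$. This is $1$ for odd $l$ and $0$ for
even $l$.

\emph{Step 1. Upper estimates.} By \eqref{ee} and \eqref{merge}, it suffices
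to show that for $1\le k\le n$ and $1\le p_i\le n$,
\begin{equation}\label{up}
\Big\|\sum_{j=1}^{2N}(-1)^{j-1}e_j^{p_0}\otimes\dots\otimes e_j^{p_k}\Big\|_h
\le C\log^kN .
\end{equation}
Put $d_{l,p}=e_l^p-e_{l+1}^p$ for $l<2N$, and $d_{2N,p}=e_{2N}^p$. For
$z\in\D$ the number $s=1-z$ has positive real part, so
$$
\sum_l|e_l(z)-e_{l+1}(z)|\le\int_0^\infty\frac{|s|\,d\delta}{|\delta+s|^2}
\le\frac\pi2 .
$$
Hence the maps $(\lambda_l)\mapsto\sum_l\lambda_ld_{l,p}$ from
$\ell^\infty_{2N}$ to $C_A$ have norm at most $C$. Since
$e_j^p=\sum_{l\ge j}d_{l,p}$, the sum in \eqref{up} equals
$$
\sum_{l_0,\dots,l_k}\chi(\min_il_i)\,d_{l_0,p_0}\otimes\dots\otimes d_{l_k,p_k}.
$$
So it is enough to estimate $\chi(\min_il_i)$ in the projective tensor power
of $\ell^\infty_{2N}$, which is a Banach algebra under pointwise
multiplication. We have
$$
\chi(\min_il_i)=\sum_{i=0}^k\chi(l_i)
\prod_{i'<i}\mathbf 1_{\{l_i<l_{i'}\}}\prod_{i'>i}\mathbf 1_{\{l_i\le l_{i'}\}}.
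$$
Each indicator has projective norm at most $C\log N$, because
$$
\mathbf 1_{\{l\le l'\}}=\int_\T(1+\z+\dots+\z^{2N})\,\z^l\bar\z^{\,l'}dm(\z)
$$
and $\mathbf 1_{\{l<l'\}}=1-\mathbf 1_{\{l'\le l\}}$. This proves \eqref{up}.

\emph{Step 2. The estimate of $\Pi_0$.} Put
$r_l=1-(\delta_l\delta_{l+1})^{1/2}$. Since
$(\delta_{l+1}/\delta_l)^{1/2}=\frac12\,4^{-l}$, we have
\begin{equation}\label{err}
\big|e_j(r_l)-\mathbf 1_{\{j\le l\}}\big|\le2\cdot4^{-\max(j,l)} .
\end{equation}
By \eqref{ee}, $\psi_N^{(n)}=n!\sum_j(-1)^{j-1}e_j^{n+1}$. Therefore
$\sum_{l\le2N}|\psi_N^{(n)}(r_l)-n!\,\chi(l)|\le C$, and so
$\int_0^1|\psi_N^{(n+1)}(r)|\,dr\ge2N-C$. On the other hand, the mean value
inequality on the disks $|w-r|<(1-r)/2$ gives
$\int_0^1|g(r)|\,dr\le C\,\Pi_0(g)$ for every analytic $g$.

\emph{Step 3. The lower estimate of the Haagerup norm.} For
$1\le a_0,\dots,a_n\le N$, formulae \eqref{ee} and \eqref{err} give
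$$
(\dg^n\psi_N)(r_{2a_0-1},r_{2a_1},\dots,r_{2a_n})
=\prod_{i=1}^n\mathbf 1_{\{a_0\le a_i\}}+E(a_0,\dots,a_n),
$$
where $E$ has projective norm at most $(n+1)\sum_j2\cdot4^{-j}\le n+1$. Let
$M=\lfloor N/(2n)\rfloor$ and
$$
f(\z)=\sum_{0<|k|\le M}\frac{\z^k}k .
$$
Then $\|f\|_\infty\le C$, so the matrix $L=\{\hat f(b-a)\}_{a,b=1}^N$ has norm
at most $C$. Apply \eqref{haag} with $T_0=\operatorname{diag}(r_{2a-1})$, and
with $T_i=\operatorname{diag}(r_{2a})$ and $L_i=L/\|L\|$ for $i\ge1$. We find
that the matrix
$$
Z(a_0,a_n)=\sum_{a_1,\dots,a_{n-1}}\ \prod_{i=1}^n
\mathbf 1_{\{a_0\le a_i\}}\,\hat f(a_i-a_{i-1})
$$
satisfies $\|Z\|\le C(\|\dg^n\psi_N\|_h+1)$.

Let $P_+$ be the Riesz projection, and put $g_0=1$, $g_k=P_+(fg_{k-1})$. If
$a_0\le N/2$, the restriction $a_i\le N$ is automatic, and so row $a_0$ of $Z$
has sum $g_n(1)$. Applying $Z$ to a constant vector, we get
$\|Z\|\ge|g_n(1)|/2$.

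To compute $g_n(1)$ we use Spitzer's identity \cite{Sp}: for small $t$,
$$
\sum_{k\ge0}t^kg_k=\exp\Big(\sum_{k\ge1}\frac{t^k}k\,P_+(f^k)\Big).
$$
Indeed, the right-hand side is $G=\exp(-P_+\log(1-tf))$. Hence
$(1-tf)G=\exp\big((I-P_+)\log(1-tf)\big)$, and applying $P_+$ gives
$G=1+tP_+(fG)$, which is the recursion for the $g_k$.

Now $(P_+f)(1)\ge\log M$. For $k\le n$ we have $|P_+(f^k)(1)|\le C\log M$,
because $f^k$ is a bounded trigonometric polynomial of degree $kM$. Comparing
the coefficients at $t^n$, we obtain
$$
g_n(1)=\frac{\big((P_+f)(1)\big)^n}{n!}+O(\log^{n-1}M).
$$
Thus $\|Z\|\ge c\log^nN$ for large $N$, which completes the proof. \bl

\medskip

{\bf Proof of Theorem \ref{ex}.} (a) The functions $\f\in C_A$ with
$\Pi_0(\f^{(n+1)})<\infty$ form a Banach space with the norm
$\|\f\|_\infty+\Pi_0(\f^{(n+1)})$. If this space contained $Y_n$, the closed
graph theorem and Lemma \ref{psi} would give $N=O(\log^nN)$, which is absurd.
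The second assertion follows from \eqref{pois}.

(b) Identifying adjacent variables does not increase the Haagerup norm. So the
first assertion follows from \eqref{merge}. The functions $\f\in C_A$ with
$\f^{(n-1)}\in Y_1$ form a Banach space with the norm
$\|\f\|_\infty+\|\f^{(n-1)}\|_{Y_1}$. If this space were contained in $Y_n$,
the closed graph theorem and Lemma \ref{psi} would give $\log^nN=O(\log N)$.
This is false for $n\ge2$. \bl

\end{document}
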